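\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, latexsym}
\usepackage[left=2.4cm, right=2cm, top=2.5cm, bottom=2.5cm]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\title{Moments of an urn with rare mutations and their application to percolation on $b$-ary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Berzunza \cite{Ber} showed that the giant cluster of supercritical bond percolation on a random $b$-ary recursive tree of size $n$ has Luria-Delbr\"uck fluctuations. We give a short and elementary proof of this theorem. We count the leaves attached to the root cluster and estimate the moments of order comparable to $\ln n$ of this number, using a one-step recursion and Chebyshev's covariance inequality. The method of moments then gives the limit law with its explicit centering. The same argument covers scale-free trees and uniform recursive trees.
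\end{abstract}

\section{Introduction and main result}

Take a random rooted tree with $n$ vertices and keep each of its edges, independently, with probability
\begin{equation} \label{p}
p = p_{n} = 1 - \frac{c}{\ln n},
\end{equation}
where $c>0$ is a constant. For many trees of logarithmic height, the cluster of the root then contains a proportion of the vertices which converges to a constant in $(0,1)$; see Bertoin \cite{Be13}. The deviations from this constant are not Gaussian. For the uniform recursive tree, it follows from the work of Schweinsberg \cite{Sch} that the size $\Gamma_{n}$ of the root cluster satisfies
\begin{equation} \label{urt}
(n^{-1} \Gamma_{n} - e^{-c}) \ln n - ce^{-c} \ln \ln n \Rightarrow -ce^{-c} (\Z + \ln c),
\end{equation}
and Bertoin \cite{Be14} gave a second proof. Here $\Rightarrow$ denotes weak convergence as $n \to \infty$, and $\Z$ has the continuous Luria-Delbr\"uck law,
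\[
\E(e^{i \theta \Z}) = \exp \Big(- \frac{\pi}{2} |\theta| - i \theta \ln |\theta| \Big), \qquad \theta \in \mathbb{R}.
\]

This note concerns the random $b$-ary recursive tree, for an integer $b \geq 2$. The tree $T_{1}$ consists of an internal vertex, the root, with $b$ leaves as children. To obtain $T_{k+1}$ from $T_{k}$, one turns a uniformly chosen leaf into an internal vertex and gives it $b$ leaves as children. Thus $T_{k}$ has $k$ internal vertices and $(b-1)k+1$ leaves, and $b=2$ gives the binary search tree. Sizes always refer to internal vertices. We write $C_{n}$ for the size of the root cluster of $T_{n}$ after percolation with parameter (\ref{p}). For $\beta>0$ we set
\begin{equation} \label{kappa}
\kappa_{\beta} = 1-\frac{1}{\beta} + \frac{1}{\beta} \sum_{k=2}^{\infty} \frac{(\beta)_{k}}{k!} \frac{(-1)^{k}}{k-1}
\qquad \text{and} \qquad
\Z_{c,\beta} = \Z - \kappa_{\beta} + \ln (\beta c),
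\end{equation}
where $(\beta)_{k} = \beta(\beta-1) \cdots (\beta-k+1)$. In particular $\kappa_{1}=0$ and $\kappa_{2}=1$. Our purpose is to give a simple proof of the main theorem of \cite{Ber}.

\begin{theorem}[Berzunza] \label{main}
Let $\beta = b/(b-1)$. In the regime (\ref{p}),
\[
(n^{-1}C_{n}- e^{- \beta c}) \ln n - \beta c e^{-\beta c} \ln \ln n \Rightarrow - \beta c e^{-\beta c} \Z_{c,\beta}.
\]
Moreover, with probability tending to one, the root cluster is the largest cluster.
\end{theorem}

The proof in \cite{Ber} embeds the tree in a Yule process with mutations. As in \cite{Be14}, the growth is stopped at size $\ln^{4} n$. The characteristic function of the number of mutants is estimated there, two stopping times are compared, and the estimate is then carried up to size $n$. Berzunza, Cai and Holmgren \cite{BCH} later obtained an analogous theorem for split trees. They decompose the tree at a height of order $\ln \ln n$, and they rely on renewal theory, an expansion of the expected path length and a limit theorem for triangular arrays.

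Our argument stays in discrete time and does not divide the growth into phases. It starts from the remark that a relative fluctuation of order $1/\ln n$ becomes of order one when the variable is raised to a power of order $\ln n$. We should therefore look for convergence to $e^{-\Z}$, a variable which, unlike $\Z$, is determined by its moments. We use two textbook facts, and no result from the papers above.
\begin{itemize}
\item[(A)] $\E(e^{-s\Z}) = s^{s}$ for all $s>0$. This is Proposition 1.2.12 of \cite{ST} for the stable law $S_{1}(\pi/2,1,0)$.
\item[(B)] If $\sum_{j} \E(U^{j}) z^{j}/j!$ has a positive radius of convergence and $\E(U_{n}^{j}) \to \E(U^{j})$ for every integer $j \geq 1$, then $U_{n} \Rightarrow U$. See Theorems 30.1 and 30.2 of \cite{Bil}.
\end{itemize}

Several ingredients have precedents. Performing the percolation while the tree grows is the idea of Bertoin and Uribe Bravo \cite{BU}, and the urn formulation for uniform recursive trees is pointed out in \cite{Be14}. The martingale that converts leaves into vertices in Section \ref{sec3} is a discrete version of one in \cite{Ber}. Moments of fixed order of the root cluster give the law of large numbers in \cite{Be13}, and limit laws for fixed $p$ in Desmarais, Holmgren and Wagner \cite{DHW}. Rising factorials are a classical tool for urns, and so is biasing by them; see for instance \cite{PRR}. The closest computation that we know is the exact formula of M\"ohle \cite{Mo} for the rising factorial moments of the number of blocks in the Bolthausen-Sznitman coalescent, which corresponds to $\beta=1$ below. For $b$-ary trees the recursion behind such a formula does not close. What we add is the use of moments of growing order, together with the observation that a covariance inequality controls the extra term.

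Section \ref{sec2} proves a limit theorem for an urn with rare mutations. Theorem \ref{main} is deduced from it in Section \ref{sec3}, and Section \ref{sec4} treats scale-free trees.

\section{An urn with rare mutations} \label{sec2}

We write $q = 1-p = c/\ln n$ and assume throughout that $n$ is large. Fix $\beta>0$ and $\delta>-1$, and put $y_{k} = k+\delta$. We think of $y_{k}$ as the total mass in an urn at step $k$, of which an amount $X_{k}$ has the ancestral type. Formally, $(X_{k})_{1 \leq k \leq n}$ is the Markov chain started from $X_{1}=y_{1}$ with transitions
\begin{equation} \label{urn}
X_{k+1} - X_{k} =
\begin{cases}
1 & \text{with probability } pX_{k}/y_{k}, \\
1-\beta & \text{with probability } qX_{k}/y_{k}, \\
0 & \text{otherwise.}
\end{cases}
\end{equation}
The case needed for Theorem \ref{main} is $\beta = b/(b-1)$ and $\delta = \beta-1$, where $X_{k}$ is always an integer multiple of $\beta-1$. In view of Section \ref{sec4}, we also allow $\beta \leq 1$ with any $\delta>-1$. In both cases $0 \leq X_{k} \leq y_{k}$, and $X_{k} \geq \beta-1$ whenever $X_{k}>0$.

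\begin{theorem} \label{thurn}
In the regime (\ref{p}),
\[
(n^{-1}X_{n}- e^{- \beta c}) \ln n - \beta c e^{-\beta c} \ln \ln n \Rightarrow - \beta c e^{-\beta c} \Big( \Z_{c,\beta} + 1 - \frac{1}{\beta} \Big).
\]
\end{theorem}

This will follow quickly from the next estimate.

\begin{proposition} \label{mom}
Let $r=r_{n}$ be integers such that $qr$ converges to a limit in $(0,\infty)$. Then
\[
\ln \E \big( (X_{n}/n)^{r} \big) = -\beta q r \Big( \ln \frac{n}{r} - \kappa_{\beta} + 1 - \frac{1}{\beta} \Big) + o(1).
\]
\end{proposition}

\subsection{The recursion for the moments}

For an integer $r \geq 1$ and $x \geq 0$, let $[x]_{r} = x(x+1) \cdots (x+r-1)$, and define
\[
m_{r}(k) = \frac{\E([X_{k}]_{r})}{[y_{k}]_{r}}, \qquad
f_{r}(x) = \frac{x+r}{r} \bigg( 1 - \prod_{i=1}^{r} \Big( 1 - \frac{\beta}{x+i} \Big) \bigg).
\]
We write $\E_{k}^{*}$ for the expectation under the probability measure $\mathbb{P}_{k}^{*}$ with density $[X_{k}]_{r}/\E([X_{k}]_{r})$. Note that $X_{k}>0$ almost surely under $\mathbb{P}_{k}^{*}$.

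\begin{lemma} \label{rec}
For every $r \geq 1$,
\begin{equation} \label{prod}
m_{r}(k) = \prod_{j=1}^{k-1} \Big( 1 - \frac{qr}{y_{j}+r} \, \E_{j}^{*} \big( f_{r}(X_{j}) \big) \Big)
\end{equation}
and
\begin{equation} \label{cheb}
\E_{k}^{*}(1/X_{k}) \leq 1/\E(X_{k}).
\end{equation}
Furthermore, uniformly in $k \leq n$,
\begin{equation} \label{mean}
\E(X_{k}) = y_{k} \exp \big( -\beta q \ln k + O(q) \big).
\end{equation}
\end{lemma}

\noindent {\bf Proof:} From (\ref{urn}) and the identity $x[x+1]_{r} = (x+r)[x]_{r}$, we get
\begin{align}
\E \big( [X_{k+1}]_{r} \mid X_{k}=x \big)
&= [x]_{r} + \frac{x}{y_{k}} \big( [x+1]_{r} - [x]_{r} \big) - \frac{qx}{y_{k}} \big( [x+1]_{r} - [x+1-\beta]_{r} \big) \nonumber \\
&= [x]_{r} \, \frac{y_{k} + r - qr f_{r}(x)}{y_{k}}. \label{step}
\end{align}
We take expectations and divide by $[y_{k+1}]_{r} = [y_{k}]_{r}(y_{k}+r)/y_{k}$. Since $m_{r}(1)=1$, this gives (\ref{prod}).

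Next, write $[x]_{r} = xg(x)$, where $g$ is nondecreasing on $[0,\infty)$, and let $\mu = \E(X_{k})$. The variable $(X_{k}-\mu)(g(X_{k})-g(\mu))$ is nonnegative, so $\E(X_{k}g(X_{k})) \geq \mu \E(g(X_{k}))$; this is Chebyshev's covariance inequality. Hence $\E_{k}^{*}(1/X_{k}) \leq \E(g(X_{k}))/\E(X_{k}g(X_{k})) \leq 1/\mu$.

Finally $f_{1} \equiv \beta$, so (\ref{prod}) with $r=1$ reads $\E(X_{k})/y_{k} = \prod_{j<k} (1-\beta q/(y_{j}+1))$. Taking logarithms yields (\ref{mean}). \hfill $\Box$

\medskip

We also need two elementary properties of $f_{r}$.

\begin{lemma} \label{f}
Let $K = 2+\beta^{2}$. For all $r \geq 1$ and all $x>0$ with $x \geq \beta-1$,
\[
|f_{r}(x) - \beta| \leq K \min(1, r/x).
\]
If $r \to \infty$ and $x/r \to u \in (0,\infty)$, then
\[
f_{r}(x) \to f(u) := (1+u) \bigg( 1 - \Big( \frac{u}{1+u} \Big)^{\beta} \bigg).
\]
\end{lemma}

\noindent {\bf Proof:} The numbers $\beta/(x+i)$, $1 \leq i \leq r$, lie in $[0,1]$. For $x \leq r$, this gives $0 \leq f_{r}(x) \leq 2$. For $x \geq r$, let $\sigma$ be their sum, so that
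\[
\frac{\beta r}{x+r} \leq \sigma \leq \frac{\beta r}{x}
\qquad \text{and} \qquad
\sigma - \frac{\sigma^{2}}{2} \leq 1 - \prod_{i=1}^{r} \Big( 1 - \frac{\beta}{x+i} \Big) \leq \sigma.
\]
Multiplying by $(x+r)/r \leq 2x/r$, we find $-\beta^{2} r/x \leq f_{r}(x)-\beta \leq \beta r/x$. The second claim holds because the logarithm of the product is $-\beta \ln (1+r/x) + O(1/x)$ as $x \to \infty$, uniformly in $r$. \hfill $\Box$

\subsection{From the moments to the fluctuations}

\noindent {\bf Proof of Proposition \ref{mom}:} Note that $r$ is of order $\ln n$. Since $q \ln k \leq c$ for $k \leq n$, (\ref{mean}) provides a constant $\varepsilon>0$ such that
\begin{equation} \label{low}
y_{k} \geq \E(X_{k}) \geq \varepsilon k, \qquad 1 \leq k \leq n.
\end{equation}
We first replace the power by a rising factorial. By (\ref{cheb}) and (\ref{low}),
\[
0 \leq 1 - \frac{\E(X_{n}^{r})}{\E([X_{n}]_{r})} = \E_{n}^{*} \bigg( 1 - \prod_{i=0}^{r-1} \frac{X_{n}}{X_{n}+i} \bigg) \leq r^{2} \, \E_{n}^{*}(1/X_{n}) \leq \frac{r^{2}}{\varepsilon n} \to 0.
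\]
As $[y_{n}]_{r} \sim n^{r}$, it is enough to estimate $\ln m_{r}(n)$.

By Lemma \ref{f}, the terms subtracted from $1$ in (\ref{prod}) are $O(qr/(y_{j}+r))$. They are thus uniformly small, and the sum of their squares is $O(q^{2}r) = o(1)$. Since $\sum_{k<n} (y_{k}+r)^{-1} = \ln (n/r) + o(1)$, we obtain
\begin{equation} \label{logm}
\ln m_{r}(n) = -qr \Big( \beta \ln \frac{n}{r} + S_{n} \Big) + o(1),
\qquad \text{where} \quad
S_{n} = \sum_{k=1}^{n-1} \frac{\E_{k}^{*}(f_{r}(X_{k})) - \beta}{y_{k}+r}.
\end{equation}

We find the limit of $S_{n}$ by dominated convergence. For $u>0$, put $k = \lceil ur \rceil$ and
\[
h_{n}(u) = \frac{r}{y_{k}+r} \Big( \E_{k}^{*} \big( f_{r}(X_{k}) \big) - \beta \Big) \quad \text{if } k<n, \qquad h_{n}(u)=0 \quad \text{otherwise},
\]
so that $S_{n} = \int_{0}^{\infty} h_{n}(u) \, {\rm d}u$. Lemma \ref{f}, (\ref{cheb}) and (\ref{low}) give the integrable bound
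\[
|h_{n}(u)| \leq \frac{r}{y_{k}+r} \, K \min \Big( 1, \frac{r}{\varepsilon k} \Big) \leq K \min \Big( 1, \frac{1}{(\varepsilon u)^{2}} \Big).
\]
Now fix $u$. Then $q \ln k \to 0$, and so, by (\ref{cheb}) and (\ref{mean}),
\[
\E_{k}^{*} \Big( \frac{y_{k}}{X_{k}} - 1 \Big) \leq \frac{y_{k}}{\E(X_{k})} - 1 \to 0.
\]
The variable $y_{k}/X_{k}-1$ is nonnegative and $y_{k}/r \to u$, hence $X_{k}/r \to u$ in $\mathbb{P}_{k}^{*}$-probability. The variables $f_{r}(X_{k})$ are uniformly bounded, so Lemma \ref{f} shows that $h_{n}(u) \to (f(u)-\beta)/(1+u)$. With the substitution $t = 1/(1+u)$ and the binomial series, which converges absolutely on $[0,1]$, we conclude that
\[
\lim_{n \to \infty} S_{n} = \int_{0}^{1} \frac{1-(1-t)^{\beta} - \beta t}{t^{2}} \, {\rm d}t = - \sum_{k=2}^{\infty} \frac{(\beta)_{k}}{k!} \frac{(-1)^{k}}{k-1} = \beta \Big( 1 - \frac{1}{\beta} - \kappa_{\beta} \Big).
\]
Inserting this in (\ref{logm}) proves the claim. \hfill $\Box$

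\medskip

\noindent {\bf Proof of Theorem \ref{thurn}:} Set
\[
\rho = \Big\lfloor \frac{1}{\beta q} \Big\rfloor, \qquad
\lambda_{n} = \beta q \Big( \ln \frac{n}{\rho} - \kappa_{\beta} + 1 - \frac{1}{\beta} \Big), \qquad
U_{n} = \Big( \frac{e^{\lambda_{n}} X_{n}}{n} \Big)^{\rho}.
\]
For each integer $j \geq 1$, Proposition \ref{mom} with $r = j\rho$ gives
\[
\ln \E(U_{n}^{j}) = \beta q \rho \, j \ln j + o(1) \to j \ln j.
\]
Since $j^{j} \leq e^{j} j!$, facts (A) and (B) show that $U_{n} \Rightarrow e^{-\Z}$. The limit is strictly positive. Therefore $X_{n}>0$ with probability tending to one, and $\Z_{n} := -\ln U_{n}$, defined as $0$ when $X_{n}=0$, converges weakly to $\Z$.

Observe that $1/\rho = \beta q + O(q^{2})$ and $\ln \rho = \ln \ln n - \ln (\beta c) + o(1)$. On the event $\{X_{n}>0\}$ we thus have
\[
\frac{X_{n}}{n} = e^{-\lambda_{n} - \Z_{n}/\rho}
= e^{-\beta c} \exp \bigg( \frac{\beta c}{\ln n} \Big( \ln \ln n - \Z_{n} + \kappa_{\beta} - \ln (\beta c) - 1 + \frac{1}{\beta} + \eta_{n} \Big) \bigg),
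\]
where $\eta_{n} \to 0$ in probability. It remains to expand the last exponential to first order. The remainder is of order $(\ln \ln n/\ln n)^{2}$ in probability, which is negligible compared with $1/\ln n$. \hfill $\Box$

\section{Proof of Theorem \ref{main}} \label{sec3}

Let $\beta = b/(b-1)$ and $y_{k} = k+\beta-1$, so that $T_{k}$ has $(b-1)y_{k}$ leaves. We grow $T_{1}, \dots, T_{n}$, and each time a leaf becomes an internal vertex we keep the edge to its parent with probability $p=p_{n}$. Let $C_{k}$ be the size of the root cluster in $T_{k}$, and let $(b-1)X_{k}$ be the number of leaves whose parent is in that cluster.

Such a leaf is chosen at the next step with probability $X_{k}/y_{k}$. If its edge is kept, the cluster gains one vertex and $b-1$ leaves. If not, the cluster loses one leaf. As $1/(b-1) = \beta-1$, we have, conditionally on the past,
\begin{equation} \label{pair}
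(X_{k+1}-X_{k}, \, C_{k+1}-C_{k}) =
\begin{cases}
(1,1) & \text{with probability } pX_{k}/y_{k}, \\
(1-\beta,0) & \text{with probability } qX_{k}/y_{k}, \\
(0,0) & \text{otherwise.}
\end{cases}
\end{equation}
Also $X_{1} = \beta = y_{1}$, so Theorem \ref{thurn} applies to $X_{n}$.

By (\ref{pair}), the process $M_{k} = pX_{k} - (1-\beta q)C_{k}$ has increments $(\beta-1)q$, $(1-\beta)p$ and $0$ in the three cases. It is therefore a martingale with bounded increments, and $\E(M_{n}^{2}) = O(n)$. Since $X_{n}/n \to e^{-\beta c}$ in probability by Theorem \ref{thurn},
\[
\frac{\ln n}{n} (C_{n} - X_{n}) = \frac{1}{1-\beta q} \Big( (\beta-1) c \, \frac{X_{n}}{n} - \frac{\ln n}{n} M_{n} \Big) \to \beta c e^{-\beta c} \Big( 1 - \frac{1}{\beta} \Big) \quad \text{in probability}.
\]
Adding this to the convergence in Theorem \ref{thurn} gives the stated limit law for $C_{n}$.

It remains to check that the other clusters are small. For $2 \leq k \leq j \leq n$, let $(b-1)W_{k,j}$ be the number of leaves of $T_{j}$ that descend from the $k$-th internal vertex. As a function of $j$, $W_{k,j}$ starts from $\beta$ and follows (\ref{urn}) with $q=0$. Hence (\ref{step}) with $r=2$ gives
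\[
\E(W_{k,n}^{2}) \leq \E([W_{k,n}]_{2}) = [\beta]_{2} \frac{[y_{n}]_{2}}{[y_{k}]_{2}} = O(n^{2}/k^{2}).
\]
The subtree of that vertex has size $W_{k,n}-\beta+1 \leq W_{k,n}$. The vertex is the top of a cluster only if the edge to its parent is removed, which has probability $q$ independently of the tree. So the sum of the squared sizes of the non-root clusters has mean $O(qn^{2})$, and the largest of them has size $o(n)$ in probability. \hfill $\Box$

\section{Percolation on scale-free trees} \label{sec4}

The second application in \cite{Ber} needs no further estimate. Fix $a>-1$ and start from the tree with the single edge $\{0,1\}$. Given the tree on $\{0, \dots, k\}$, join the vertex $k+1$ to a vertex $i$ chosen with probability proportional to $d_{k}(i)+a$, where $d_{k}(i)$ is the current degree of $i$. Let $\Gamma_{n}^{(\alpha)}$ be the size of the cluster of $0$ in the tree on $\{0, \dots, n\}$ after percolation, where $\alpha = (1+a)/(2+a) \in (0,1)$.

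\begin{theorem}[Berzunza] \label{sf}
In the regime (\ref{p}), with $\Z_{c,\alpha}$ as in (\ref{kappa}),
\[
(n^{-1}\Gamma_{n}^{(\alpha)}- e^{- \alpha c}) \ln n - \alpha c e^{-\alpha c} \ln \ln n \Rightarrow - \alpha c e^{-\alpha c} \Z_{c,\alpha}.
\]
\end{theorem}

\noindent {\bf Proof:} Give the vertex $i$ the mass $(d_{k}(i)+a)/(2+a)$, where degrees count both kept and removed edges. The total mass at step $k$ is $y_{k} = k+2\alpha-1$. Let $X_{k}$ and $C_{k}$ be the mass and the size of the root cluster. We may condition on the edge $\{0,1\}$ being kept, an event of probability $p \to 1$, and then $X_{1}=y_{1}$. A new vertex attached to the root cluster increases its mass by $1$ if the new edge is kept, and by $1/(2+a) = 1-\alpha$ if it is removed. Thus (\ref{pair}) holds with $\beta=\alpha$, and we conclude from Theorem \ref{thurn} and the martingale $M$ exactly as in Section \ref{sec3}. \hfill $\Box$

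\medskip

Finally, for $\beta=1$ and $\delta=0$, the variable $X_{n}$ is itself the size of the root cluster in a uniform recursive tree. Since $\kappa_{1}=0$, Theorem \ref{thurn} is then the convergence (\ref{urt}).

\begin{thebibliography}{10}

\bibitem{Be13}
Bertoin, J.
\newblock Almost giant clusters for percolation on large trees with logarithmic heights.
\newblock {\em J. Appl. Probab.}, 50(3):603--611, 2013.

\bibitem{Be14}
Bertoin, J.
\newblock On the non-Gaussian fluctuations of the giant cluster for percolation on random recursive trees.
\newblock {\em Electron. J. Probab.}, 19:no. 24, 1--15, 2014.

\bibitem{BU}
Bertoin, J. and Uribe~Bravo, G.
\newblock Supercritical percolation on large scale-free random trees.
\newblock {\em Ann. Appl. Probab.}, 25(1):81--103, 2015.

\bibitem{Ber}
Berzunza, G.
\newblock Yule processes with rare mutation and their applications to percolation on $b$-ary trees.
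\newblock {\em Electron. J. Probab.}, 20:1--23, 2015. arXiv:1409.3051.

\bibitem{BCH}
Berzunza~Ojeda, G., Cai, X.~S., and Holmgren, C.
\newblock The fluctuations of the giant cluster for percolation on random split trees.
\newblock {\em ALEA Lat. Am. J. Probab. Math. Stat.}, 19:665--700, 2022.

\bibitem{Bil}
Billingsley, P.
\newblock {\em Probability and measure}.
\newblock Third edition. Wiley, New York, 1995.

\bibitem{DHW}
Desmarais, C., Holmgren, C., and Wagner, S.
\newblock Broadcasting induced colourings of random recursive trees and preferential attachment trees.
\newblock arXiv:2110.15050, 2021.

\bibitem{Mo}
M\"ohle, M.
\newblock The Mittag-Leffler process and a scaling limit for the block counting process of the Bolthausen-Sznitman coalescent.
\newblock arXiv:1410.7354, 2014.

\bibitem{PRR}
Pek\"oz, E., R\"ollin, A., and Ross, N.
\newblock P\'olya urns with immigration at random times.
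\newblock arXiv:1607.03211, 2016.

\bibitem{ST}
Samorodnitsky, G. and Taqqu, M.~S.
\newblock {\em Stable non-Gaussian random processes}.
\newblock Chapman \& Hall, New York, 1994.

\bibitem{Sch}
Schweinsberg, J.
\newblock Dynamics of the evolving Bolthausen-Sznitman coalescent.
\newblock {\em Electron. J. Probab.}, 17:no. 91, 1--50, 2012.

\end{thebibliography}

\end{document}
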